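\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\allowdisplaybreaks
\newcommand{\gb}{\bar g^2}
\newcommand{\gp}{g^{\prime 2}}
\newcommand{\lnb}{\overline{\ln}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Two-loop Yukawa-electroweak matching for the\\
lightest Higgs scalar boson mass in supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I calculate the two-loop threshold corrections of order $y_t^4g^2$ and $y_t^4\gp$ to the Higgs quartic coupling in minimal supersymmetry with heavy superpartners. They are the terms of lowest order in the electroweak couplings that were missing from the resummed two-loop prediction of the lightest Higgs mass. They include two-loop momentum dependence that the effective potential approximation omits. The result is given for arbitrary real mass parameters in terms of standard vacuum integrals, and as an explicit polynomial for equal masses with arbitrary $\tan\beta$ and top-squark mixing. It is checked against renormalization group invariance, known QCD corrections, and a supersymmetric limit. For sample parameters it is larger than the known mixed QCD-electroweak correction.
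\end{abstract}

\maketitle

The minimal supersymmetric Standard Model (MSSM) predicts the mass of its lightest Higgs scalar, $h^0$. This mass is now measured to about 0.1 GeV, much more accurately than it can be calculated \cite{review}. Martin \cite{M02} showed that two-loop effects of the electroweak couplings $g,g'$ matter at this level, by differentiating the complete two-loop effective potential \cite{Vgen,VMSSM}. That approximation omits the two-loop momentum dependence, is not gauge-invariant, and is singular where a tree-level scalar squared mass vanishes. Later work supplied the strong and Yukawa momentum dependence \cite{M04}, generic two-loop self-energies \cite{GP}, the electroweak terms quadratic in the number of colors \cite{BMW}, and remedies for the Goldstone boson singularities \cite{Gold}. These are fixed-order results, and they lose accuracy for multi-TeV top squarks.

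For such spectra one matches the MSSM onto the Standard Model (SM) and resums the large logarithms. The matching condition for the quartic coupling $\lambda$ is known completely at one loop \cite{BGSS}. At two loops it is known for $g=g'=0$ \cite{BGSS,gaugeless}, and Bagnaschi, Degrassi, Pa{\ss}ehr and Slavich \cite{BDPS} obtained the remaining terms that contain the strong coupling $g_3$. The three-loop $y_t^4g_3^4$ term is also available \cite{HKOV}. The two-loop terms that contain $g$ or $g'$ but not $g_3$ are partly implicit in the fixed-order formulas of \cite{M02,M04,BMW}. To my knowledge, they have not been obtained as a matching condition.

In this letter I calculate those of order $y_t^4g^2$ and $y_t^4\gp$. For $y_b=y_\tau=0$, this completes the two-loop matching through first order in $g^2$ and $\gp$. I take all parameters real and flavor-diagonal, and I take the superpartners and the second Higgs doublet to be much heavier than the weak scale. The general result is eq.~(\ref{master}) with eqs.~(\ref{VY})--(\ref{oneloop}), and the equal-mass result is eq.~(\ref{result}). The separation into potential and wave-function parts follows \cite{BDPS,matching}.

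Rotate the two doublets to $\Phi_i=(H,A)$, so that $H_u=s_\beta H+c_\beta A$ and the conjugate of $H_d$ is $c_\beta H-s_\beta A$. As in \cite{BGSS}, $\beta$ diagonalizes the loop-corrected mass matrix at zero momentum, and $H$ is the light doublet. Define $N=3$, $\kappa=1/16\pi^2$, and
\begin{gather}
\gb=g^2+\gp,\qquad C=-\cos2\beta,\qquad S=\sin2\beta,\qquad t=\cot\beta,\nonumber\\
y=y_ts_\beta,\qquad X=A_t-\mu t,\qquad Y=A_t+\mu/t .
\end{gather}
These are $\overline{\rm DR}'$ parameters of the MSSM at the scale $Q$. The $\overline{\rm MS}$ potential of the SM contains $\lambda|H|^4$, with tree-level value $\lambda_0=\gb C^2/8$. (This $\lambda$ is half that of \cite{BGSS,BDPS}.) Once $\lambda(Q)$ is known, one runs it to the weak scale and uses the complete two-loop SM pole mass \cite{MR}, which is gauge-invariant and has no Goldstone boson singularity. The term sought here is $\lambda\supset\kappa^2\delta\lambda$, of order $y^4g^2$. In counting orders, $g$ stands for either electroweak coupling.

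Give $H^0$ a background value $\phi$, and let $m=y\phi$. Up to a constant and power-suppressed terms, the Landau gauge effective potentials obey $V_{\rm MSSM}(\phi)=V_{\rm SM}(\sqrt Z\phi)$. Here $Z$ is the coefficient of the kinetic term after the hard loop momenta \cite{regions} are integrated out. Write
\begin{equation}
Z=1+\kappa(z_y+z_g)+\kappa^2z_2+\ldots,\qquad
\lambda Z^2=\lambda_0+\kappa(\Lambda_y+\Lambda_g)+\kappa^2\Lambda_2+\ldots,
\end{equation}
where $z_y,z_g,z_2$ are of order $y^2,g^2,y^4$, and $\Lambda_y,\Lambda_g,\Lambda_2$ are of order $y^4,y^2g^2,y^4g^2$. Then
\begin{equation}
\delta\lambda=\Lambda_2-2z_g\Lambda_y-2z_y\Lambda_g+\lambda_0(3z_y^2-2z_2).
\label{master}
\end{equation}
With this definition of $\beta$, the tree-level $H^\dagger H$ and $H^\dagger A$ mass terms are of one-loop order. Inserted in one-loop diagrams, they affect $\lambda$ only at order $g^4$. The $W$ and $Z$ boson masses also enter first at order $g^4$.

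The derivative of the one-loop potential with respect to a scalar or fermion squared mass $u$ is proportional to $J(u)=u(\lnb u-1)$, where $\lnb u=\ln(u/Q^2)$. So, at the order considered, the $\phi^4$ term of $V^{(2)}_{\rm MSSM}-V^{(2)}_{\rm SM}$ equals $\Lambda_2\phi^4$ plus multiples of $J(u)\,\delta u$, where $\delta u$ is the one-loop threshold shift of a light squared mass. One therefore finds $\Lambda_2$ by expanding in the light squared masses and setting $\lnb u\to1$ for each of them.

To carry this out, let $D(u)=1/(k^2+u)$ and $P=1/k^2$, with $k$ Euclidean. The symbols $D_Q,D_U,D_A,D_\mu,D_a,D_t$ stand for $D(u)$ with $u=m_{Q_3}^2,m_{u_3}^2,m_A^2,\mu^2,M_a^2,m^2$. I abbreviate the first two masses as $m_Q,m_U$. Let $\av f$ be the renormalized one-loop integral of $f$. Let $[f_1|f_2|f_3]$ be the renormalized two-loop integral of $f_1(k_1)f_2(k_2)f_3(k_3)$, with $k_1+k_2+k_3=0$. Thus
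\begin{equation}
\av{D(u)}=J(u),\qquad [D(u_1)|D(u_2)|D(u_3)]=I(u_1,u_2,u_3),\qquad [f_1|f_2|1]=\av{f_1}\av{f_2},
\end{equation}
with $I$ the dilogarithmic function of \cite{FJJ}, in the form given in eq.~(2.19) of \cite{Vgen}. Braces $\{f_1|f_2|f_3\}$ indicate an extra factor $2k_1\cdot k_2=k_3^2-k_1^2-k_2^2$. Products of propagators on one line are reduced by partial fractions and mass derivatives. Powers of $P$ are defined by $D(u)=P-uP^2+\ldots$ with $\lnb u\to1$, and integrals containing only $P$ vanish.

The relevant scalar interactions are
\begin{equation}
(\tilde t_R^*\,\tilde Q\cdot a_i\Phi_i+{\rm c.c.})+|\tilde Q\cdot w_i\Phi_i|^2+|\tilde t_R|^2|w_i\Phi_i|^2+y_t^2|\tilde t_R^*\tilde Q|^2
+\frac12\sum_a g_a^2\Bigl(\sigma_{ij}\Phi_i^\dagger T^a\Phi_j+\sum_{\tilde f}\tilde f^\dagger T^a\tilde f\Bigr)^2,
\end{equation}
where $w=y(1,t)$, $a=y(X,tY)$, and $\sigma=\left(\begin{smallmatrix}C&S\\S&-C\end{smallmatrix}\right)$. Also put $n=(C,S)$ and
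\begin{equation}
d_L=\gp/12-g^2/4,\qquad d_b=\gp/12+g^2/4,\qquad d_R=-\gp/3 .
\end{equation}
The $\tilde b_L$ propagator is $G_b=D(m_Q^2+Cd_b\phi^2)$. That of $\tilde t=(\tilde t_L,\tilde t_R)$ is
\begin{equation}
G=\begin{pmatrix}G_L&G_X\\G_X&G_R\end{pmatrix}
=\begin{pmatrix}k^2+m_Q^2+m^2+Cd_L\phi^2&mX\\ mX&k^2+m_U^2+m^2+Cd_R\phi^2\end{pmatrix}^{-1}.
\end{equation}
The CP-even, CP-odd and charged Higgs propagators are $\Delta^j=\Delta-\phi^2\Delta{\cal M}_j\Delta$ for $j=e,o,c$, with $\Delta={\rm diag}(P,D_A)$ and
\begin{equation}
{\cal M}_e=\frac{\gb}{4}(C\sigma+2nn^T),\qquad {\cal M}_o=\frac{\gb}{4}C\sigma,\qquad
{\cal M}_c=\frac{\gp-g^2}{4}C\sigma+\frac{g^2}{2}nn^T .
\end{equation}
I write $\Delta_{aw}=a_i\Delta_{ij}w_j$, and so on. Up to irrelevant phases, the cubic couplings of the fluctuations are $\tilde t^\dagger(\Gamma^e_i\,{\rm Re}\,\Phi_i^0+\Gamma^o_i\,{\rm Im}\,\Phi_i^0)\tilde t+(\Phi_i^+\tilde b_L\tilde t^\dagger\gamma_i+{\rm c.c.})$. In terms of Pauli matrices $\tau_{1,2}$,
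\begin{equation}
\Gamma^e_i=a_i\tau_1+2mw_i+2\phi n_i\,{\rm diag}(d_L,d_R),\qquad \Gamma^o_i=a_i\tau_2,\qquad
\gamma_i=(mw_i-g^2\phi n_i/2,\ a_i)^T .
\end{equation}

The general two-loop potential of \cite{Vgen} now gives four contributions. The diagrams that survive at $g=g'=0$ are
\begin{align}
V_Y/N={}&-\tfrac14\sum_{j=e,o}{\rm tr}\,[\Gamma^j_iG|\Gamma^j_kG|\Delta^j_{ik}]-[\gamma_i^TG\gamma_k|G_b|\Delta^c_{ik}]
+y_t^2\bigl(N\av{G_X}^2+\av{G_R}\av{G_L+G_b}\bigr)\nonumber\\
&+\tfrac12\av{\Delta^e_{ww}+\Delta^o_{ww}}\av{G_L+G_R}+\av{\Delta^c_{ww}}\av{G_b+G_R}\nonumber\\
&+\tfrac12\{D_t|D_t|\Delta^e_{ww}+\Delta^o_{ww}\}+m^2[D_t|D_t|\Delta^e_{ww}-\Delta^o_{ww}]+\{D_t|P|\Delta^c_{ww}\}\nonumber\\
&+y_t^2\{D_\mu|D_t|G_L+G_R+G_b\}+y_t^2\{D_\mu|P|G_R\}.
\label{VY}
\end{align}
The diagrams with one quartic $D$-term vertex are
\begin{align}
V_D={}&\frac{\gp}{2}\Bigl(\xi+\frac N6\av{G_L-D_Q}-\frac{2N}{3}\av{G_R-D_U}\Bigr)^2
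+\frac{N\gp}{72}\bigl(\av{G_L}^2+16\av{G_R}^2-8\av{G_X}^2\bigr)\nonumber\\
&+\frac{Ng^2}{8}\bigl(N\av{G_L-G_b}^2+\av{G_L}^2+4\av{G_L}\av{G_b}\bigr).
\end{align}
Here $\xi=\sum_{\tilde f}Y_{\tilde f}J(m^2_{\tilde f})-CJ(m_A^2)$, where the sum is over all sfermion components at $\phi=0$, weighted by hypercharge.

Let $(q_L,q_R,q_H)$ be the charges of the left-handed top, its singlet partner, and $H_u^0$. They are $(\frac16,-\frac23,\frac12)$ for $g_1=g'$, and $(\frac12,0,-\frac12)$ for $g_2=g$. Vector exchange gives
\begin{align}
V_V&=\frac N2\sum_{a,i,j}g_a^2|T^a_{ij}|^2f(m_i^2,m_j^2)-\frac N2(\gb+g^2)m^4,\\
f(u,u')&=(u+u')^2+3(u+u')I(u,u',0)+3J(u)J(u')-2uJ(u)-2u'J(u'),\nonumber
\end{align}
summed over the four electroweak generators and $i,j=\tilde t_1,\tilde t_2,\tilde b_L$. The last term in $V_V$ is the difference between the $\overline{\rm DR}'$ and $\overline{\rm MS}$ quark-vector diagrams. For $J\to0$, the chirality-preserving and chirality-flipping functions of \cite{Vgen} differ between the two schemes by $-(u+u')^2$ and $-2(u+u')$. This gives $-2Ng_a^2(q_L+q_R)^2m^4$ for each neutral vector and $-Ng^2m^4/2$ for the $W$.

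For the gauginos, note that a real fermion mass matrix gives $(M_F+ik)^{-1}={\cal F}-ik{\cal K}$, where ${\cal F}$ and ${\cal K}$ are the chirality-flipping and chirality-preserving propagators. A neutral gaugino mixes with $(\tilde H_u^0,\tilde H_d^0)$ through the entries $\sqrt2g_aq_H\phi\,(s_\beta,-c_\beta)$. Expanding the inverse in these entries gives
\begin{equation}
y_t{\cal K}_{au}=-\theta R_1,\qquad y_t{\cal F}_{au}=\theta R_2,\qquad
y_t^2\,\delta{\cal K}_{uu}=\theta^2R_3,\qquad y_t^2\,\delta{\cal F}_{uu}=\theta^2R_4,
\end{equation}
where $\theta=\sqrt2g_aq_Hm$ and, with $\nu=\mu t$,
\begin{align}
R_1&=(M_a+\nu)D_aD_\mu,& R_3&=(\nu^2+2M_a\nu-k^2)D_aD_\mu^2,\nonumber\\
R_2&=(k^2-M_a\nu)D_aD_\mu,& R_4&=\bigl(M_a\nu^2-k^2(M_a+2\nu)\bigr)D_aD_\mu^2 .
\end{align}
For charginos, the first three relations hold with $a=2$ and $\theta=gm$. Attaching the quark-squark vertices gives
\begin{align}
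V_\chi/N={}&\sum_{a=1,2}g_a^2\Bigl(2\{D_a|D_t|q_L^2G_L+q_R^2G_R\}+8q_Lq_RmM_a[D_a|D_t|G_X]+4q_H^2m\{R_1|D_t|G_X\}\nonumber\\
&\quad+8q_Hm^2[R_2|D_t|q_LG_L+q_RG_R]+2q_H^2m^2\{R_3|D_t|G_L+G_R\}+8q_H^2m^3[R_4|D_t|G_X]\Bigr)\nonumber\\
&+g^2\Bigl(\{D_a|P|G_L\}+\{D_a|D_t|G_b\}+2m\{R_1|P|G_X\}-4m^2[R_2|D_t|G_b]\nonumber\\
&\quad+m^2\{R_3|P|G_R\}+m^2\{R_3|D_t|G_b\}\Bigr)_{a=2}.
\label{Vchi}
\end{align}
All other diagrams contain $g_3$, are independent of $y$, or are of order $g^4$. Therefore
\begin{equation}
\Lambda_2=\mbox{coefficient of $\phi^4$ in }V_Y+V_D+V_V+V_\chi,\ \mbox{at first order in }g^2,\gp .
\end{equation}

The momentum dependence $z_2$ is needed only for $g=g'=0$. The self-energy diagrams are then the terms of order $\phi^2$ in eq.~(\ref{VY}). In each, the external momentum $p$ can be routed through a single propagator, or through one per loop in $\av{G_X}^2$. In $d=4-2\epsilon$ dimensions, averaging over the direction of $p$ gives the $p^2$ coefficients
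\begin{equation}
D(u)\to(4/d-1)D(u)^2-(4u/d)D(u)^3,\qquad k_\mu P\to-(1-2/d)k_\mu P^2 .
\end{equation}
In diagrams with no overall divergence, one may set $d=4$ in these factors after subtracting subdivergences. There are two other cases.

The first is the scalar sunset $[D_f|D_f|D(u)]$, with $f=Q$ or $U$. The bare $[D_f^2|D_f|D(u)]$ has poles $1/2\epsilon^2+(\frac12-\lnb m_f^2)/\epsilon$. The bare $m_f^2[D_f^3|D_f|D(u)]$ exceeds its renormalized value by $1/2\epsilon-\frac12\lnb m_f^2$. Since $4/d-1=\epsilon/2+\epsilon^2/4+\ldots$, the finite $p^2$ coefficient is $\frac18-m_f^2[D_f^3|D_f|D(u)]$.

The second has both external legs on a quark line, and gives $(1-2/d)\{D(u)|P^3|D(u')\}$. The bare integral has poles $1/2\epsilon^2-(\frac12+\Sigma)/\epsilon$, where $\Sigma=-\av{D(u)D(u')}+u'(u'-u)\av{D(u)D(u')^3}$ is the quark self-energy subdiagram at zero momentum. The SM field counterterm makes the same infrared subtraction as in the definition of $P^3$, with coefficient $\frac12$. Since $1-2/d=\frac12-\epsilon/4-\epsilon^2/8+\ldots$, the finite part is
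\begin{equation}
E(u,u')=\tfrac12\{D(u)|P^3|D(u')\}+\tfrac14\Sigma+\tfrac1{16}.
\end{equation}

Collecting terms, with weights $n_f=2$ for $(f,f')=(Q,U)$ and $n_f=1$ for $(f,f')=(U,Q)$,
\begin{align}
\frac{z_2}{Ny^2}={}&\sum_fn_f\Bigl(-X^2m_f^2\,{\cal S}_f[D_{f'}^2D_f^3]-2Xm_f^2[D_{f'}D_f^3|D_f|\Delta_{aw}]+m_f^2[D_f^3|D_f|\Delta_{ww}]\nonumber\\
&\quad+y_t^2\bigl(E(\mu^2,m_f^2)-\tfrac18\bigr)\Bigr)+3y^2t^2E(0,m_A^2)-2Ny_t^2X^2m_Q^2\av{D_QD_U}\av{D_UD_Q^3},
\label{z2}\\
{\cal S}_f[F]={}&-[F|D_f|\Delta_{aa}]+\av{\Delta_{ww}+y_t^2D_f}\av F+y_t^2\{D_\mu|P|F\}.\nonumber
\end{align}
The one-loop quantities are standard \cite{BGSS}. The terms $\Lambda_y$ and $\Lambda_g$ come from the $\phi^4$ coefficient of $\frac N2\sum_im_{\tilde t_i}^4(\lnb m_{\tilde t_i}^2-\frac32)$. With $c_1=1$ and $c_2=3$,
\begin{equation}
z_y=Ny^2X^2m_Q^2\av{D_UD_Q^3},\qquad
z_g=\sum_a\frac{c_ag_a^2}{2}\Bigl(\av{D_aD_\mu}-(M_a^2+\mu^2+2SM_a\mu)\mu^2\av{D_aD_\mu^3}\Bigr).
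\label{oneloop}
\end{equation}
This determines $\delta\lambda$ for arbitrary masses as a finite combination of $I$, $J$ and their derivatives.

Now consider the usual benchmark, in which all sfermion masses, $m_A$, $M_1$, $M_2$ and $\mu$ equal $M$. The case $\mu=-M$ follows from $(t,S)\to(-t,-S)$. Define
\begin{gather}
L=\ln(M^2/Q^2),\qquad x=X/M,\qquad \rho=1+t^2,\qquad \eta=tY/M=\rho+tx,\qquad \zeta=\pi^2/6,\nonumber\\
\alpha=L+\tfrac12x^2,\qquad \alpha'=\tfrac12-\tfrac12x^2+\tfrac1{12}x^4,\qquad
\omega=\tfrac{2}{\sqrt3}{\rm Cl}_2(\pi/3)=1.17195\ldots,
\end{gather}
where ${\rm Cl}_2$ is the Clausen function. In units $M=1$, every heavy propagator is $D=D(1)$. For $g=g'=0$,
\begin{equation}
G_{L,R}=D+m^2\ell+m^4(D^3-3x^2D^4+x^4D^5)+\ldots,\qquad G_X=-mxD^2+m^3\ell'+\ldots,
\end{equation}
with $\ell=x^2D^3-D^2$ and $\ell'=2xD^3-x^3D^4$. The one-loop integrals are $\av D=L-1$, $\av{D^2}=-L$, and $\av{D^n}=1/[(n-1)(n-2)]$ for $n\ge3$. Hence $\av{G_{L,R}}=L-1+m^2\alpha+m^4\alpha'+\ldots$.

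The two-loop integrals $I_{abc}=[D^a|D^b|P^c]$ and $K_{abc}=[D^a|D^b|D^c]$ follow by expanding $I$:
\begin{align}
I_{111}&=-L^2+4L-5,& I_{112}&=-\tfrac12L^2-L-\tfrac32,& K_{111}&=\tfrac32I_{111}+3\omega,\nonumber\\
I_{211}&=\tfrac12(L-1)^2,& I_{212}&=\tfrac12(L+1),& K_{211}&=I_{211}-\omega,\nonumber\\
I_{311}&=-\tfrac12L,& I_{312}&=\tfrac16L+\tfrac1{36},& K_{311}&=\tfrac12(1-L)-\tfrac23\omega,\nonumber\\
I_{411}&=\tfrac1{12}-\tfrac16L,& I_{222}&=\tfrac16L-\tfrac1{18},& K_{411}&=\tfrac29(1-\omega)-\tfrac16L,\nonumber\\
I_{511}&=\tfrac1{18}-\tfrac1{12}L,& K_{221}&=\tfrac23\omega,& K_{511}&=\tfrac{35}{216}-\tfrac4{27}\omega-\tfrac1{12}L,
\end{align}
together with $K_{321}=\frac16$, $K_{222}=\frac23(\omega-1)$, and $I_{ab1}=1/[(a-1)(b-1)(a+b-3)]$ for $a,b\ge2$. Braces reduce according to $\{D^a|P^c|D^b\}=I_{a,b-1,c}-I_{a-1,b,c}-I_{a,b,c-1}$, with $I_{0bc}=I_{a0c}=0$ and $I_{ab0}=\av{D^a}\av{D^b}$. The integrals with two light lines are
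\begin{gather}
[P|P|D]=\tfrac12I_{111}-\zeta,\qquad [P|P|D^2]=I_{211}+\zeta,\qquad \{P^2|P|D\}=L^2-2L+2+2\zeta,\nonumber\\
\{P^2|P|D^2\}=-L^2-2\zeta,\qquad \{P^3|P|D\}=\tfrac12L^2+\tfrac12L-\tfrac14+\zeta .
\end{gather}

Write $\Lambda_2=Ny^4B$, with $B=B_1+B_2+B_3+B_D+B_V+B_\chi$. With the powers of $y$ removed, $w=(1,t)$, $a=(x,\eta)$ and $y_t^2\to\rho$. The terms $B_{1,2,3}$ correspond to the three places where $g,g'$ enter $V_Y$. The squark masses give $B_1=-C(\gb W/4+\gp W'/6)$, where
\begin{align}
W={}&{\cal S}[2D^3-4x^2D^4]-6x[D^3|D|\Delta_{aw}]+2[D^2|D|\Delta_{ww}]+N\rho Lx^2\nonumber\\
={}&2\rho(L-1)^2+t^2(L-1-2\omega)+\bigl(4L+(N+2)\rho L+\tfrac23t^2(1-L)\bigr)x^2+\tfrac13(1-2L)x^4\nonumber\\
&+(3L-3+4\omega)xt\eta+\eta^2\bigl(L-1+\tfrac43\omega+(\tfrac89-\tfrac89\omega-\tfrac23L)x^2\bigr),\label{W}\\
W'={}&{\cal S}[4D^3-2x^2D^4]+[\ell|D^2|\Delta_{aa}]-2x[D^2|D^2|\Delta_{aw}]-[D^2|D|\Delta_{ww}]+\rho\bigl(L\alpha+\{D|P^2|D^2\}\bigr)\nonumber\\
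={}&\rho\bigl(\tfrac32(L-1)^2-2\bigr)+t^2(2L-2+\omega)+\bigl(2L-3+\tfrac32\rho L+\tfrac13t^2(1-L)\bigr)x^2+(\tfrac5{12}-\tfrac13L)x^4\nonumber\\
&-\tfrac43\omega xt\eta+\eta^2\bigl(2L-2+2\omega+(\tfrac{11}{18}-\tfrac49\omega-\tfrac13L)x^2\bigr).
\end{align}
The Higgs masses enter through $\delta=-\Delta({\cal M}_e+{\cal M}_o+{\cal M}_c)\Delta$ and $\delta'=-\frac12\Delta({\cal M}_e-{\cal M}_o)\Delta$:
\begin{align}
B_2={}&-[\ell|D|\delta_{aa}]+2x[D^2|D|\delta_{aw}]-[D|D|\delta_{ww}]+\alpha\av{\delta_{ww}}-\{P^2|P|\delta_{ww}\}\nonumber\\
&-x^2[D^2|D^2|\delta'_{aa}]+4x[D^2|D|\delta'_{aw}]-2[D|D|\delta'_{ww}]+2[P|P|\delta'_{ww}]\nonumber\\
={}&-\tfrac14\gb C^2\Bigl(\tfrac72L^2+7L+\tfrac{21}2+\tfrac{19}2(L+1)x^2-(L+\tfrac1{12})x^4\Bigr)\nonumber\\
&-\tfrac14\gb CS\Bigl(24\omega\eta x+(3-\tfrac{16}3\omega)\eta x^3+t\bigl(42\omega+24\zeta-5(L-1)^2\bigr)+(5-5L+14\omega)tx^2\Bigr)\nonumber\\
&-\tfrac14\gb S^2\Bigl(\tfrac23(1-\omega)x^2\eta^2+\tfrac83\omega xt\eta+2t^2(\omega+\zeta)\Bigr)\nonumber\\
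&-\tfrac14\bigl((4g^2+2\gp)S^2-(g^2+3\gp)C^2\bigr)\nonumber\\
&\qquad\times\Bigl(\eta^2(\tfrac23\omega-\tfrac16x^2)+\tfrac43\omega xt\eta+t^2\bigl(\omega+2\zeta-\tfrac12(L-1)^2-\tfrac12Lx^2\bigr)\Bigr).
\end{align}
The cubic couplings give
\begin{align}
B_3={}&(\tfrac12\gb+g^2)[\ell'|D|\Delta_{an}]-\tfrac12\gb x[D^2|\ell|\Delta_{an}]+(\gb+g^2)[\ell|D|\Delta_{wn}]+\tfrac12\gb x^2[D^2|D^2|\Delta_{wn}]\nonumber\\
={}&\gb C\Bigl(-\tfrac12(L-1)^2+(1-L)x^2+\tfrac1{12}(L-2)x^4\Bigr)+g^2C\Bigl(-\tfrac12(L-1)^2-\tfrac32Lx^2+\tfrac1{12}(2L-1)x^4\Bigr)\nonumber\\
&+\tfrac12\gb S\Bigl((1-L-\tfrac23\omega)(\eta x+tx^2)+(\tfrac16L-\tfrac7{18}+\tfrac29\omega)\eta x^3+t\bigl(2\omega-(L-1)^2\bigr)\Bigr)\nonumber\\
&+g^2S\Bigl((1-L-\tfrac43\omega)(\eta x+\tfrac12tx^2)+(\tfrac16L-\tfrac29+\tfrac29\omega)\eta x^3+t\bigl(\omega-\tfrac12(L-1)^2\bigr)\Bigr).
\end{align}

In $V_V$, the top squarks are maximally mixed, with squared masses $1+m^2\pm mx$. The squark part of $V_V/N$ is then $\gb(f_{++}+f_{--}+2f_{+-})/32+g^2(f_{+b}+f_{-b})/4+\gp(f_{++}+f_{--})/18$, where the subscripts label the arguments of $f$. The last three contributions are
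\begin{align}
B_D={}&\tfrac18\gb\bigl((N+1)\alpha^2+2(L-1)\alpha'\bigr)+\tfrac12(g^2+C\gp)(L-1)\alpha'\nonumber\\
&+\tfrac19\gp\bigl(L^2+L-1+(1-2L)x^2+(\tfrac1{12}+\tfrac12L)x^4\bigr),\label{BD}\\
B_V={}&\tfrac18\gb\bigl(-3L^2+5L-5-(6L+1)x^2+\tfrac14(2L-1)x^4\bigr)+\tfrac18g^2\bigl(-6L^2-2L-16-(12L+8)x^2+Lx^4\bigr)\nonumber\\
&+\tfrac19\gp\bigl(-3L^2+5L-1+(5-6L)x^2+(\tfrac12L-\tfrac{11}{12})x^4\bigr),\\
B_\chi={}&\gb\Bigl(-L^2-\tfrac{13}4L-\tfrac94-tL+\tfrac32t^2+(\tfrac52+2L+4t+2tL-\tfrac12t^2)x+\tfrac14(2L-5-t^2)x^2\nonumber\\
&\qquad-\tfrac16(1+t)(1+2L)x^3+(\tfrac1{12}-\tfrac18L)x^4\Bigr)\nonumber\\
&+g^2\Bigl(-2L^2-\tfrac92L-3+t-2tL+\tfrac32t^2+4(1+t)(1+L)x+\tfrac14(4L-7-2t-t^2)x^2\nonumber\\
&\qquad-\tfrac13(1+t)(1+2L)x^3+(\tfrac16-\tfrac14L)x^4\Bigr)\nonumber\\
&+\tfrac19\gp\bigl(2(1-L)(1-2x-2x^2)+\tfrac23(1-2L)x^3+(\tfrac23-L)x^4\bigr).\label{Bchi}
\end{align}
Finally, eq.~(\ref{z2}) gives $z_2=Ny^4\hat z$, with
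\begin{align}
\hat z={}&\tfrac34L^2+\tfrac34L+\tfrac{33}{16}+t^2\bigl(\tfrac32L^2+\tfrac94L+3-2\omega+\tfrac32\zeta\bigr)
+\bigl(\tfrac32L-\tfrac34+\tfrac14t^2L+\tfrac13N\rho L\bigr)x^2\nonumber\\
&+(\tfrac16-\tfrac14L)x^4+(L-\tfrac43+\tfrac43\omega)xt\eta+(\tfrac{35}{72}-\tfrac49\omega-\tfrac14L)x^2\eta^2 .
\label{zhat}
\end{align}
The one-loop terms reduce to $\Lambda_y=Ny^4(L+x^2-x^4/12)$, $\Lambda_g=-Ny^2\gb C\alpha/4$, $z_y=Ny^2x^2/6$, and $z_g=-(3g^2+\gp)(1+S+3L)/6$. So, for any $x$, $\beta$ and $Q$,
\begin{equation}
\boxed{\ \frac{\delta\lambda}{3y^4}=B+\frac{3g^2+\gp}{3}(1+S+3L)\Bigl(L+x^2-\frac{x^4}{12}\Bigr)
+\frac{\gb}{4}\Bigl(Cx^2\alpha+\frac{C^2x^4}{8}-C^2\hat z\Bigr).\ }
\label{result}
\end{equation}
For $Q=M$ and $\tan\beta\to\infty$, this becomes
\begin{align}
\frac{\delta\lambda}{3y^4}={}&g^2\Bigl(-\frac{809}{64}-\frac\omega6+\frac{13}2x+\Bigl(\frac\omega3-\frac{415}{96}\Bigr)x^2-\frac12x^3\Bigr)\nonumber\\
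&+\gp\Bigl(-\frac{1291}{192}-\frac\omega6+\frac{37}{18}x+\Bigl(\frac{11\omega}{27}-\frac{1471}{864}\Bigr)x^2-\frac5{54}x^3-\frac{25}{216}x^4\Bigr).
\label{large}
\end{align}

Refs.~\cite{BGSS,BDPS} express the lower-order terms through the SM gauge couplings and the SM Yukawa coupling $g_t$. The change of gauge couplings has no effect at order $y^4g^2$. From eqs.~(22)--(25) of \cite{BGSS}, the electroweak threshold for the top mass is $m_t^{\rm SM}=m(1-\kappa\delta_m)$, with
\begin{equation}
\delta_m=\tfrac18(3g^2+\gp)(3L+3+2t)-\tfrac19\gp(1+L-x).
\label{dm}
\end{equation}
At $Q=M$, the same equations give $y/g_t=1+\kappa[\delta_m+z_g/2+y^2(3t^2+2x^2)/8]$. To use that convention at $Q=M$, replace $y$ by $g_t$ and add to the right side of eq.~(\ref{result})
\begin{equation}
(4\delta_m+2z_g)\bigl(x^2-\tfrac1{12}x^4\bigr)-\tfrac1{96}\gb C(3+C)(3t^2+2x^2)x^2 .
\label{shift}
\end{equation}
The highest power, $x^5$, arises only from this change of parameters, by the mechanism studied in \cite{KSV}.

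To see the size of the effect, put $g=0.65$, $g'=0.36$ and $g_t=0.8$ in the sum of eqs.~(\ref{large}) and (\ref{shift}). The shift in $\lambda(M)$ is $-3.1\times10^{-4}$ for $x=0$ and $-5.0\times10^{-4}$ for $x=\sqrt6$. For the same inputs and $g_3=1$, the QCD-electroweak term in eq.~(27) of \cite{BDPS} gives $-0.1\times10^{-4}$ and $-3.5\times10^{-4}$ in the present normalization. A rough conversion with $M_{h^0}^2=4\lambda(174\ {\rm GeV})^2$, ignoring the running below $M$, turns the new terms into mass shifts of about $-0.15$ and $-0.24$ GeV.

I have made three analytic checks. The first is renormalization group invariance. In the SM in Landau gauge \cite{FJJ}, the relevant terms are
\begin{equation}
\frac{1}{\phi_{\rm SM}^4}\frac{d(\lambda\phi_{\rm SM}^4)}{d\ln Q^2}=\kappa(12\lambda^2-Ng_t^4)+\kappa^2Ng_t^4\bigl(4\lambda-\tfrac49\gp\bigr)+\ldots .
\end{equation}
Together with eq.~(\ref{dm}) and the running of the MSSM parameters and fields \cite{MV,VMSSM}, this requires
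\begin{align}
\frac{\partial B}{\partial L}={}&(3g^2+\gp)\bigl(-3L+(2+t)(x-1-\tfrac16x^3)-x^2+\tfrac1{24}x^4\bigr)+\tfrac49\gp\bigl(1-L+x-x^2-\tfrac13x^3\bigr)\nonumber\\
&+\tfrac14N\gb\alpha-\gb C^2\bigl(3L+\tfrac12+3x^2-\tfrac14x^4\bigr)+\gp C\bigl(\tfrac12\alpha'-\tfrac13\Xi(1-\tfrac16x^2)\bigr)\nonumber\\
&-\tfrac14\gb C\bigl(3\rho(\alpha-1)+(N\rho+3)x^2+3xt\eta+\Xi(1-\tfrac23x^2)\bigr),
\end{align}
where $\Xi=t^2+x^2+\eta^2$. Equations (\ref{W})--(\ref{Bchi}) satisfy this identically, as one sees using $C+St=1$ and $S-Ct=t$. Likewise, eq.~(\ref{zhat}) reproduces the difference between the two-loop anomalous dimensions of $H$, which are $-3N\rho y^4$ in the MSSM and $-9Ny^4/4$ in the SM. Thus $\delta\lambda$ removes the matching-scale dependence at order $y^4g^2$. Also, the discarded $J(m^2)$ terms of $V_V+V_\chi$ add up to $4Nm^2\delta_mJ(m^2)$, which independently reproduces eq.~(\ref{dm}).

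The other two checks test non-logarithmic terms. The last lines of $B_D$, $B_V$ and $B_\chi$ are proportional to $-q_Lq_R\gp=\gp/9$, and must turn into the QCD correction when this factor is replaced by $4g_3^2/3$. Including the corresponding part of eq.~(\ref{shift}), they give
\begin{equation}
\lambda\supset\tfrac43\kappa^2g_3^2g_t^4\bigl(-12x-6x^2+14x^3+\tfrac12x^4-x^5\bigr)
\end{equation}
at $Q=M$, in agreement with \cite{BGSS}. Similarly, the gluino contribution to $Z$ at $X=0$ is $4E(1,1)=L^2+3L+\frac{13}4$ in units of $4\kappa^2g_3^2y^2$. This agrees with eq.~(14) of \cite{BDPS} after its infrared term is subtracted.

The last check involves the terms with no QCD analog. In eqs.~(\ref{VY})--(\ref{Vchi}), set $\mu$, $m_A$ and the soft sfermion masses to zero, with $\tan\beta=1$ and $M_1=M_2$. Treat $m$ as the heavy scale, so that now $L=\lnb m^2$. The terms of first order in $N$ and in $g^2,\gp$, and of second order in $M_1$ and $X$, combine into
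\begin{gather}
Nm^2\Bigl(M_1^2-M_1X(1+\partial_L)+\tfrac12X^2(1+\partial_L)^2\Bigr)k(L),\nonumber\\
k(L)=-\gb(L^2-L+4)-2g^2(L^2-2L+2+2\zeta)-\tfrac49\gp(L^2-4L+5).
\end{gather}
This is the form expected when a single K\"ahler potential is continued to superfield couplings \cite{AGLR}. The $M_1^2$ and $M_1X$ terms come only from $V_\chi$, while the $X^2$ term receives contributions from all four of $V_Y$, $V_D$, $V_V$ and $V_\chi$. I have not made a numerical comparison with a spectrum code.

The two-loop matching is still not complete. For $y_b=y_\tau=0$, the terms of order $y_t^2g^4$ and $g^6$ remain, and I have not shown that they are small. They require the two-loop electroweak contributions to $Z$ and to the gauge coupling thresholds. The terms found here are comparable to the experimental error on $M_{h^0}$, and they can be added directly to the boundary condition used in existing resummed calculations.

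\begin{thebibliography}{99}
\bibitem{review} P.~Slavich {\it et al.}, arXiv:2012.15629.
\bibitem{M02} S.~P.~Martin, hep-ph/0211366.
\bibitem{Vgen} S.~P.~Martin, hep-ph/0111209.
\bibitem{VMSSM} S.~P.~Martin, hep-ph/0206136.
\bibitem{M04} S.~P.~Martin, hep-ph/0405022.
\bibitem{GP} M.~D.~Goodsell and S.~Pa{\ss}ehr, arXiv:1910.02094.
\bibitem{BMW} H.~Bahl, D.~Meuser and G.~Weiglein, arXiv:2311.01889.
\bibitem{Gold} N.~Kumar and S.~P.~Martin, arXiv:1605.02059; J.~Braathen and M.~D.~Goodsell, arXiv:1609.06977.
\bibitem{BGSS} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, arXiv:1407.4081.
\bibitem{gaugeless} P.~Draper, G.~Lee and C.~E.~M.~Wagner, arXiv:1312.5743; J.~Pardo Vega and G.~Villadoro, arXiv:1504.05200; E.~Bagnaschi, J.~Pardo Vega and P.~Slavich, arXiv:1703.08166.
\bibitem{BDPS} E.~Bagnaschi, G.~Degrassi, S.~Pa{\ss}ehr and P.~Slavich, arXiv:1908.01670.
\bibitem{HKOV} R.~V.~Harlander, J.~Klappert, A.~D.~Ochoa Franco and A.~Voigt, arXiv:1807.03509.
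\bibitem{matching} J.~Braathen, M.~D.~Goodsell and P.~Slavich, arXiv:1810.09388; H.~Bahl and I.~Sobolev, arXiv:2010.01989.
\bibitem{MR} S.~P.~Martin and D.~G.~Robertson, arXiv:1407.4336.
\bibitem{regions} M.~Beneke and V.~A.~Smirnov, hep-ph/9711391; for the effective potential, J.~R.~Espinosa and T.~Konstandin, arXiv:1712.08068.
\bibitem{FJJ} C.~Ford, I.~Jack and D.~R.~T.~Jones, Nucl.\ Phys.\ B {\bf 387}, 373 (1992) [hep-ph/0111190].
\bibitem{KSV} T.~Kwasnitza, D.~St\"ockinger and A.~Voigt, arXiv:2003.04639; T.~Kwasnitza and D.~St\"ockinger, arXiv:2103.08616.
\bibitem{MV} S.~P.~Martin and M.~T.~Vaughn, hep-ph/9311340.
\bibitem{AGLR} N.~Arkani-Hamed, G.~F.~Giudice, M.~A.~Luty and R.~Rattazzi, hep-ph/9803290.
\end{thebibliography}

\end{document}
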